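\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathbf d}
\newcommand{\Bes}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\bydef}{\overset{\rm def}{=}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Navier--Stokes--Maxwell]{A short proof of optimal time-decay for the Navier--Stokes--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Houamed, Ibrahim and Said-Houari on the Navier--Stokes--Maxwell system in dimension $d\geq3$. Small data in $\dot H^{d/2-1}$ generate a unique global solution. If the data also lie in $\dot B^{-d/2}_{2,\infty}$, with no smallness there, the solution decays like $t^{-s/2-d/4}$ in $\dot H^s$ for every $s\in(-d/2,d/2-1]$. The decay follows from the bilinear estimate that gives existence, applied from time $t/2$, together with a pointwise bound on the Fourier transform and Gr\"onwall's lemma. No Lyapunov functional or Fourier-splitting differential inequality is needed.

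The existence theory is uniform in the speed of light $c\in(0,\infty)$, and the decay is uniform in $c\geq c_0$ for any $c_0>0$. Uniformity of the decay as $c\to0$, which is part of the original statement, is shown to be false.
\end{abstract}

\maketitle

\section{Introduction and state of the art}

This paper concerns the decay of small solutions of the incompressible Navier--Stokes--Maxwell system
\begin{equation}\label{NSM3}
\begin{cases}
\partial_tu+u\cdot\nabla u=\nu\Delta u-\nabla p+j\times B, & \div u=0,\\
\frac1c\partial_tE-\nabla\times B=-j,\\
\frac1c\partial_tB+\nabla\times E=0, & \div B=0.
\end{cases}
\end{equation}
The unknowns are the velocity $u$ of a conducting fluid and the electromagnetic field $(E,B)$. The current $j$ obeys either the general Ohm's law $j=\sigma(cE+u\times B)$ or its solenoidal version $j=\sigma(cE+\mathbb P(u\times B))$ with $\div E=0$, where $\mathbb P$ is Leray's projector. The viscosity $\nu$, the conductivity $\sigma$ and the speed of light $c$ are positive constants. We write $U=(u,E,B)$ and $U_0=U|_{t=0}$.

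\medskip
\noindent\textbf{Global solutions.}
In the plane, Masmoudi \cite{M} obtained global solutions for large data, and Ars\'enio and Gallagher \cite{AG} proved bounds that survive the limit $c\to\infty$. In three dimensions, Ibrahim and Keraani \cite{IK} solved \eqref{NSM3} for small data in $\dot B^{1/2}_{2,1}\times\dot H^{1/2}\times\dot H^{1/2}$. Germain, Ibrahim and Masmoudi \cite{GIM} then reached the Fujita--Kato space $\dot H^{1/2}$ of \cite{FK} for all three unknowns, by a contraction argument.

\medskip
\noindent\textbf{Asymptotic behavior.}
Houamed, Ibrahim and Said-Houari \cite{HIS} extended the critical theory to all $d\geq3$ and proved that the solutions decay at the rate of the heat flow. Their argument has two parts. They first propagate the $\dot B^{-d/2}_{2,\infty}$ norm, using an $\dot H^{-1}$ estimate for the damped wave equation satisfied by $B$ and two bootstraps in time. They then build a frequency-dependent Lyapunov functional for the nonlinear system and apply Schonbek's Fourier splitting method \cite{S} to it. Subsequently, Said-Houari \cite{SH} treated smoother, integrable data in dimensions two and three by a time-weighted energy method with a compensating functional. We know of no proof for critical data other than that of \cite{HIS}.

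\medskip
\noindent\textbf{Aim and contribution of the paper.}
We reprove both theorems of \cite{HIS}. The point is that the estimate used for the fixed point already contains all the nonlinear information needed at high frequencies, so that the damping of $B$ has to be understood only for a constant $2\times2$ matrix. The two parts described above are replaced by the three short steps of Section~\ref{sec:decay}. Apart from elementary analysis, we use only two textbook product laws and the Hardy--Littlewood maximal theorem.

\section{The system in higher dimensions}

We adopt the formulation of \cite{HIS}. The fields $u,B$ take values in $\R^d$. The fields $E,j$ take values in the space of antisymmetric matrices, with inner product $\frac12\sum_{i,k}F_{ik}F'_{ik}$. Set
\begin{gather*}
(a\wedge b)_{ik}=a_ib_k-a_kb_i,\qquad (\iota_bF)_i=-\sum_kF_{ik}b_k,\\
(\dd B)_{ik}=\partial_iB_k-\partial_kB_i,\qquad (\dd^*E)_i=\sum_k\partial_kE_{ik}.
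\end{gather*}
After elimination of the pressure, the system reads
\begin{equation}\label{NSM}
\begin{cases}
\partial_tu-\nu\Delta u=\mathbb P(\iota_Bj-u\cdot\nabla u), & \div u=0,\\
\frac1c\partial_tE-\dd B=-j,\qquad \frac1c\partial_tB+\dd^*E=0, & \div B=0,\\
j=\sigma\big(cE+\Pi(u\wedge B)\big),
\end{cases}
\end{equation}
and is understood in the sense of distributions. For $d=3$ it is \eqref{NSM3}, through the Hodge star.

For the general Ohm's law, $\Pi$ is the identity. For the solenoidal law, $\Pi$ is the orthogonal projector onto closed $2$-forms, and one requires $\dd E=\dd j=0$. These constraints hold as soon as $\dd E_0=0$, since then $\partial_t\dd E=-\sigma c^2\dd E$ and $\dd j=\sigma c\,\dd E$. Initial data are always assumed to satisfy the relevant constraints.

We use only the following facts. The operations $\wedge$ and $\iota$ are bilinear. The operators $\mathbb P$ and $\Pi$ are Fourier multipliers of norm at most one. Finally, the symbols of $\dd$ and $\dd^*$ are $D_\xi=i\xi\wedge\cdot$ and its adjoint $D_\xi^*$, and
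\begin{equation}\label{symbol}
D_\xi^*D_\xi b=|\xi|^2b-(\xi\cdot b)\xi,\qquad D_\xi\xi=0.
\end{equation}

\section{Statement and discussion of the main results}

Throughout the paper,
\[
s_*\bydef\frac d2-1,\qquad \gamma\bydef\frac{d-1}2,\qquad \Bes\bydef\dot B^{-d/2}_{2,\infty}(\R^d).
\]
The following two statements correspond to Theorems 3.1 and 3.6 of \cite{HIS}. They hold for both Ohm's laws.

\begin{theorem}\label{thm:wp}
Let $d\geq3$. There are $\delta,C>0$, depending only on $d,\nu,\sigma$, such that for every $c\in(0,\infty)$ and every $U_0$ with $\norm{U_0}_{\dot H^{s_*}}<\delta$, the system \eqref{NSM} has a global solution satisfying
\begin{equation}\label{wp}
\norm U_{L^\infty(\R^+;\dot H^{s_*})}+\norm{cE}_{L^2(\R^+;\dot H^{s_*})}+\norm u_{L^2(\R^+;\dot B^{d/2}_{2,1})}\leq C\norm{U_0}_{\dot H^{s_*}}.
\end{equation}
This solution belongs to, and is unique in, the class $U\in C(\R^+;\dot H^{s_*})$, $u\in L^2_{\rm loc}(\R^+;\dot B^{d/2}_{2,1})$.
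\end{theorem}

\begin{theorem}\label{thm:decay}
In the setting of Theorem \ref{thm:wp}, assume also that $U_0\in\Bes$, and put $A\bydef\norm{U_0}_{\Bes}+\norm{U_0}_{\dot H^{s_*}}$. For every $s\in(-\frac d2,\frac d2-1]$ and every $c_0>0$, there is $C=C(d,\nu,\sigma,s,c_0)$ such that
\begin{equation}\label{decay}
\norm{U(t)}_{\dot H^s}\leq CAe^{CA^2}(1+t)^{-\frac s2-\frac d4}\qquad\text{for all }t\geq0\text{ and }c\geq c_0.
\end{equation}
\end{theorem}

Thus the decay holds for every $c>0$, with the same threshold $\delta$ and with no restriction on $\norm{U_0}_\Bes$. The wording differs from that of \cite{HIS} in two places, and both changes are necessary.

\begin{remark}[Small speed of light]
In \cite{HIS} the decay is stated uniformly in $c\in(0,\infty)$, although the proof there takes $c\geq1$. That statement fails for every datum with $B_0\neq0$. Indeed, Faraday's equation and \eqref{wp} give
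\[
\norm{B(t)-B_0}_{\dot H^{s_*-1}}\lesssim c\,t\,\delta,
\]
so $B(t)\to B_0$ in distributions as $c\to0$, for each fixed $t$. If \eqref{decay} held with one constant $C_0$ along a sequence $c_n\to0$, lower semicontinuity would give $\norm{B_0}_{\dot H^s}\leq C_0(1+t)^{-s/2-d/4}$ for all $t$. Hence $B_0=0$. Theorem \ref{thm:decay} therefore gives all the uniformity in $c$ that is true.
\end{remark}

\begin{remark}[The constant in \eqref{wp}]
In \cite{HIS} this constant is written as $2$, but it has to depend on the parameters. If $\dd^*E_0=0$, then $U=(0,e^{-\sigma c^2t}E_0,0)$ solves \eqref{NSM} with the general Ohm's law. For this solution, the left-hand side of \eqref{wp} equals $(1+(2\sigma)^{-1/2})\norm{E_0}_{\dot H^{s_*}}$.
\end{remark}

\noindent\textbf{Strategy of proof and earlier ideas.}
We keep $j$ as an unknown, which makes \eqref{NSM} quadratic. A single bilinear estimate then gives existence, uniqueness and the persistence of finite energy. Applied on $[t/2,t]$, it also shows that $U(t)$ is the linear evolution of $U(t/2)$, up to a small multiple of the critical norm on that interval. The critical norm therefore decays at the linear rate, up to a factor that bounds $\norm{U}_\Bes$. That factor is controlled by $\int_0^t\norm U_{L^2}^2$, which is bounded by Gr\"onwall's lemma because $d/2>1$.

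The individual devices are known, and our contribution is their arrangement. The contraction argument is modeled on \cite{GIM}. The bound for $u$ in $L^2\dot B^{d/2}_{2,1}$ comes from the parabolic estimates of \cite{AG,AH} and was used for this problem in \cite{HIS}. We include a proof of it, with no claim of originality. The decay of the damped Maxwell flow is classical; see \cite{IK,GIM,SH}. Bounding $\widehat U$ pointwise by $L^1$ norms of the nonlinear terms goes back to Schonbek \cite{S} and Wiegner \cite{W}. Comparison with a linear flow launched at a later time is used in \cite{KHLZ}. Cutting at $t/2$ and absorbing a weighted supremum is standard; see \cite{BPP} for a recent instance. The use of $\Bes$ in place of $L^1$ follows \cite{SS}.

\section{Preliminaries}

\subsection{Notation}
Implicit constants depend only on $d,\nu,\sigma$, unless stated otherwise. In particular, they do not depend on $c$ or on time. A subscript $T$ indicates a norm taken over the time interval $[0,T]$. Without it, the interval is $\R^+$.

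\subsection{Functional framework}
Let $\mathcal C_k=\{2^k\leq|\xi|<2^{k+1}\}$. We equip the Besov spaces with the norms
\[
\norm a_{\dot B^s_{2,q}}=\norm{\big(2^{ks}\norm{\widehat a}_{L^2(\mathcal C_k)}\big)_{k\in\mathbb Z}}_{\ell^q}.
\]
Clearly $\dot B^s_{2,1}\hookrightarrow\dot H^s$ and $\norm a_\Bes\lesssim\norm{\widehat a}_{L^\infty}$. Treating $|\xi|\leq r$ and $|\xi|>r$ separately gives the interpolation inequality
\begin{equation}\label{interp}
\norm a_{\dot H^s}\leq C_s\,r^{s+\frac d2}\norm a_\Bes+r^{s-s_*}\norm a_{\dot H^{s_*}},\qquad r>0,\quad -\tfrac d2<s\leq s_*.
\end{equation}
We use the classical product laws \cite[Theorems 2.47, 2.52 and Corollary 2.55]{BCD}. For $\alpha,s\in(-\frac d2,\frac d2)$,
\begin{equation}\label{product}
\norm{ab}_{\dot B^{\alpha+s-d/2}_{2,1}}\lesssim\norm a_{\dot H^\alpha}\norm b_{\dot H^s}\quad\text{if }\alpha+s>0,
\qquad
\norm{ab}_{\dot H^s}\lesssim\norm a_{\dot B^{d/2}_{2,1}}\norm b_{\dot H^s}.
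\end{equation}
They will be needed only for $\alpha=s_*$ and $s\in\{0,s_*\}$. These values are allowed because $d\geq3$.

For $s\in\{0,s_*\}$, let $\X^s$ be the Banach space of $W=(U,j)$ such that $U\in C(\R^+;\dot H^s)$, $\div u=\div B=0$, and
\[
\norm W_{\X^s}\bydef\norm U_{L^\infty\dot H^s}+\norm j_{L^2\dot H^s}+\norm u_{L^2\dot B^{s+1}_{2,1}}<\infty.
\]

\subsection{Linear estimates}
For $\div u_0=\div B_0=\div f=0$, consider
\begin{equation}\label{lin}
\partial_tu-\nu\Delta u=f,\qquad \tfrac1c\partial_tE-\dd B=-j,\qquad \tfrac1c\partial_tB+\dd^*E=0,\qquad j=\sigma(cE+g).
\end{equation}
After a Fourier transform this is a linear ODE for almost every $\xi$. It has a unique solution, and $u$ and $B$ remain divergence-free. Since $c\widehat E=\sigma^{-1}\widehat j-\widehat g$, the solution satisfies
\begin{equation}\label{energy}
\tfrac12\partial_t|\widehat U|^2+\nu|\xi|^2|\widehat u|^2+\sigma^{-1}|\widehat j|^2=\Re\langle\widehat f,\widehat u\rangle+\Re\langle\widehat g,\widehat j\rangle.
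\end{equation}
Note that $c$ has disappeared. By Young's inequality, for any decomposition $f=f_1+f_2$ and almost every $\xi$,
\begin{equation}\label{pointwise}
\|\widehat U\|_{L^\infty_T}+\|\widehat j\|_{L^2_T}\lesssim|\widehat U_0|+\|\widehat f_1\|_{L^1_T}+|\xi|^{-1}\|\widehat f_2\|_{L^2_T}+\|\widehat g\|_{L^2_T}.
\end{equation}

\begin{lemma}\label{lem:bound}
For $s\in\{0,s_*\}$ and $T\in(0,\infty]$, the solution of \eqref{lin} satisfies
\[
\norm W_{\X^s_T}\lesssim\norm{U_0}_{\dot H^s}+\norm f_{L^2_T\dot B^{s-1}_{2,1}}+\norm g_{L^2_T\dot H^s}.
\]
\end{lemma}

\begin{proof}
Extending $f$ and $g$ by zero, we may take $T=\infty$. Square \eqref{pointwise}, with $f_1=0$, and integrate against $|\xi|^{2s}d\xi$. This bounds $U$ and $j$. It also gives $U\in C(\R^+;\dot H^s)$, by dominated convergence.

For the Besov norm of $u$, put $a_k=2^{ks}\norm{\widehat u_0}_{L^2(\mathcal C_k)}$ and $b_k(t)=2^{k(s-1)}\|\widehat f(t)\|_{L^2(\mathcal C_k)}$. Duhamel's formula gives
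\[
\norm{u(t)}_{\dot B^{s+1}_{2,1}}\leq\sum_k2^ke^{-\nu4^kt}a_k+\sum_k\int_0^t4^ke^{-\nu4^k(t-\tau)}b_k(\tau)\,d\tau\bydef\varphi(t)+\psi(t).
\]
On the one hand,
\[
\norm\varphi_{L^2}^2=\frac1\nu\sum_{k,l}\frac{2^{k+l}}{4^k+4^l}a_ka_l\leq\frac1\nu\sum_{k,l}2^{-|k-l|}a_ka_l\lesssim\norm{u_0}_{\dot H^s}^2.
\]
On the other hand, let $0\leq h\in L^2(\R^+)$, and let $\mathcal Mh$ be its Hardy--Littlewood maximal function. Then $\int_\tau^\infty4^ke^{-\nu4^k(t-\tau)}h(t)\,dt\lesssim\mathcal Mh(\tau)$, uniformly in $k$. By Fubini's theorem and the boundedness of $\mathcal M$ on $L^2$,
\[
\int_0^\infty\psi h\,dt\lesssim\int_0^\infty\Big(\sum_kb_k\Big)\mathcal Mh\,d\tau\lesssim\norm f_{L^2\dot B^{s-1}_{2,1}}\norm h_{L^2}.
\]
This bounds $\norm\psi_{L^2}$, by duality.
\end{proof}

Let $\mathcal LU_0$ denote the solution $W$ of \eqref{lin} with $f=g=0$, and let $S(t)U_0$ be its $U$-component. By \eqref{energy}, $S(t)$ is a contraction at each frequency, hence on $\Bes$ and on $\dot H^{s_*}$.

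\begin{lemma}\label{lem:free}
For $c\geq c_0>0$ and $t\geq0$,
\[
\norm{S(t)U_0}_{\dot H^{s_*}}\leq C_{c_0}(1+t)^{-\gamma}\big(\norm{U_0}_\Bes+\norm{U_0}_{\dot H^{s_*}}\big).
\]
\end{lemma}

\begin{proof}
We first show that $U=S(t)U_0$ satisfies
\begin{equation}\label{free}
|\widehat U(t,\xi)|\leq9e^{-\kappa t\min(|\xi|^2,c^2)}|\widehat U_0(\xi)|,\qquad\kappa=\min(\nu,\sigma^{-1},\sigma/4).
\end{equation}
This is clear for $u$. By \eqref{symbol}, there is an orthogonal decomposition $\widehat E=|\xi|^{-1}D_\xi e+E^\perp$, where $\xi\cdot e=0$, $D_\xi^*E^\perp=0$, and the first term has modulus $|e|$. In the time variable $\tau=\sigma c^2t$, the equations become $\partial_\tau E^\perp=-E^\perp$ and
\[
\partial_\tau\begin{pmatrix}e\\ \widehat B\end{pmatrix}=G\begin{pmatrix}e\\ \widehat B\end{pmatrix},\qquad G=\begin{pmatrix}-1&\omega\\-\omega&0\end{pmatrix},\qquad\omega=\frac{|\xi|}{\sigma c}.
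\]
The eigenvalues of $G$ solve $\lambda^2+\lambda+\omega^2=0$. Either both have real part $-\frac12$, or both are real, with sum $-1$, and satisfy $\lambda\leq-\omega^2$. So we can order them in such a way that
\[
\Re\lambda_1\leq-\mu,\qquad\Re\lambda_2\leq-\tfrac12,\qquad\text{where }\mu=\min(\omega^2,\tfrac14).
\]
In a suitable orthonormal basis of $\mathbb C^2$, the matrix $G$ becomes $\left(\begin{smallmatrix}\lambda_1&\beta\\0&\lambda_2\end{smallmatrix}\right)$, and $|\beta|\leq\norm{G+G^*}=2$. Therefore
\[
\norm{e^{\tau G}}\leq e^{-\mu\tau}+2\int_0^\tau e^{-\mu(\tau-\theta)-\theta/2}\,d\theta\leq9e^{-\mu\tau},
\]
which proves \eqref{free}. Summing over the annuli $\mathcal C_k$, we obtain
\[
\norm{U(t)}_{\dot H^{s_*}}^2\lesssim\sum_k4^{k(d-1)}e^{-2\kappa t4^k}\norm{U_0}_\Bes^2+e^{-2\kappa c_0^2t}\norm{U_0}_{\dot H^{s_*}}^2.
\]
The sum over $k$ is $O(t^{-(d-1)})$, which gives the lemma for $t\geq1$. For $t\leq1$, use that $S(t)$ is a contraction.
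\end{proof}

\section{Global solutions in the Fujita--Kato setting}

Given $W=(u,E,B,j)$ and $W'=(u',E',B',j')$, let $Q(W,W')$ be the solution of \eqref{lin} with zero initial data and
\[
f=\mathbb P(\iota_{B'}j-u'\cdot\nabla u),\qquad g=\Pi(u\wedge B').
\]
The map $Q$ is bilinear, and \eqref{NSM} is equivalent to
\begin{equation}\label{fixed}
W=\mathcal LU_0+Q(W,W).
\end{equation}
For $s\in\{0,s_*\}$, the product laws \eqref{product} give
\[
\norm f_{\dot B^{s-1}_{2,1}}+\norm g_{\dot H^s}\lesssim\big(\norm j_{\dot H^{s_*}}+\norm u_{\dot B^{d/2}_{2,1}}\big)\norm{U'}_{\dot H^s}.
\]
Set $N_T(W)\bydef\norm j_{L^2_T\dot H^{s_*}}+\norm u_{L^2_T\dot B^{d/2}_{2,1}}\leq\norm W_{\X^{s_*}_T}$. By Lemma \ref{lem:bound}, there is a constant $K=K(d,\nu,\sigma)$ such that, for $s\in\{0,s_*\}$ and all $T\in(0,\infty]$,
\begin{equation}\label{bilinear}
\norm{\mathcal LU_0}_{\X^s}\leq K\norm{U_0}_{\dot H^s},\qquad\norm{Q(W,W')}_{\X^s_T}\leq KN_T(W)\norm{U'}_{L^\infty_T\dot H^s}.
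\end{equation}
We fix $\delta\bydef2^{-\gamma-2}K^{-2}$. Since $\gamma\geq1$, we have $4K^2\delta\leq\frac12$.

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Let $\varepsilon=\norm{U_0}_{\dot H^{s_*}}<\delta$. By \eqref{bilinear}, the right-hand side of \eqref{fixed} maps the closed ball of radius $2K\varepsilon$ in $\X^{s_*}$ into itself. Its Lipschitz constant there is at most $4K^2\varepsilon\leq\frac12$. It therefore has a fixed point $W$, and
\begin{equation}\label{small}
K\norm W_{\X^{s_*}}\leq2K^2\varepsilon\leq2^{-\gamma-1}\leq\tfrac14.
\end{equation}
The bound on $cE=\sigma^{-1}j-\Pi(u\wedge B)$ follows from \eqref{product}. This proves \eqref{wp}.

Let $\widetilde W$ be another solution in the stated class, with the same data. Ohm's law and \eqref{product} show that $\widetilde W\in\X^{s_*}_T$ for all finite $T$. The difference $Z=\widetilde W-W$ equals $Q(\widetilde W,Z)+Q(Z,W)$, so
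\[
\norm Z_{\X^{s_*}_T}\leq\big(KN_T(\widetilde W)+\tfrac14\big)\norm Z_{\X^{s_*}_T}.
\]
Since $N_T(\widetilde W)\to0$ as $T\to0$, the two solutions agree for a short time. The same argument applies from any time up to which they agree. By continuity, they agree for all times.
\end{proof}

\begin{proposition}\label{prop:L2}
If moreover $U_0\in L^2$, then $W\in\X^0$ and $\norm W_{\X^0}\leq2K\norm{U_0}_{L^2}$.
\end{proposition}

\begin{proof}
Keep the solution $W$ fixed. By \eqref{bilinear} and \eqref{small}, the affine map $W'\mapsto\mathcal LU_0+Q(W,W')$ is a contraction both on $\X^{s_*}$ and on $\X^{s_*}\cap\X^0$. Its only fixed point in the first space is $W$, so $W$ lies in the second. Then $\norm W_{\X^0}\leq K\norm{U_0}_{L^2}+\frac14\norm W_{\X^0}$.
\end{proof}

\section{Decay estimates}\label{sec:decay}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Implicit constants may now depend on $c_0$. By \eqref{interp}, we have $\norm{U_0}_{L^2}\lesssim A$, so Proposition \ref{prop:L2} applies. Introduce the finite, nondecreasing functions
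\[
I(t)\bydef\int_0^t\norm{U(\tau)}_{L^2}^2\,d\tau,\qquad m(t)\bydef A\sqrt{1+I(t)}.
\]

\medskip
\noindent\emph{Step 1: low frequencies.}
The difference $R(t)=U(t)-S(t)U_0$ is the $U$-component of $Q(W,W)$. Apply \eqref{pointwise} to it, with
\[
f_1=\mathbb P\,\iota_Bj,\qquad f_2=-\mathbb P\div(u\otimes u),\qquad g=\Pi(u\wedge B).
\]
The Fourier transform of a product of two $L^2$ functions is bounded by the product of their norms. Hence
\[
|\widehat f_1|\lesssim\norm j_{L^2}\norm U_{L^2},\qquad|\xi|^{-1}|\widehat f_2|+|\widehat g|\lesssim\norm U_{L^2}^2.
\]
The Cauchy--Schwarz inequality in time and Proposition \ref{prop:L2} yield
\begin{equation}\label{remainder}
\|\widehat R(t)\|_{L^\infty}\lesssim\big(\norm j_{L^2L^2}+\norm U_{L^\infty L^2}\big)\sqrt{I(t)}\lesssim A\sqrt{I(t)}.
\end{equation}
Since $S(t)$ is a contraction on $\Bes$, this and \eqref{wp} give
\begin{equation}\label{low}
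\norm{U(t)}_\Bes+\norm{U(t)}_{\dot H^{s_*}}\lesssim m(t).
\end{equation}

\medskip
\noindent\emph{Step 2: the critical norm.}
Fix $T<\infty$ and let
\[
Y\bydef\sup_{0\leq t\leq T}(1+t)^\gamma\norm{U(t)}_{\dot H^{s_*}}<\infty.
\]
For $t\leq T$, the translate $W(\frac t2+\cdot)$ solves \eqref{fixed} with initial datum $U(\frac t2)$. Apply \eqref{bilinear} to it on $[0,\frac t2]$, and use \eqref{small}:
\[
\norm{U(t)-S(\tfrac t2)U(\tfrac t2)}_{\dot H^{s_*}}\leq2^{-\gamma-1}\sup_{t/2\leq\tau\leq t}\norm{U(\tau)}_{\dot H^{s_*}}\leq2^{-\gamma-1}(1+\tfrac t2)^{-\gamma}Y.
\]
By Lemma \ref{lem:free} and \eqref{low},
\[
\norm{S(\tfrac t2)U(\tfrac t2)}_{\dot H^{s_*}}\lesssim(1+\tfrac t2)^{-\gamma}m(T).
\]
Add these two bounds and use $(1+t)^\gamma\leq2^\gamma(1+\frac t2)^\gamma$. This gives $Y\leq Cm(T)+\frac12Y$. As $T$ is arbitrary,
\begin{equation}\label{high}
\norm{U(t)}_{\dot H^{s_*}}\lesssim m(t)(1+t)^{-\gamma}\qquad\text{for all }t\geq0.
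\end{equation}

\medskip
\noindent\emph{Step 3: conclusion.}
Insert \eqref{low} and \eqref{high} into \eqref{interp}, with $r=(1+t)^{-1/2}$. For every $s\in(-\frac d2,s_*]$, we obtain
\begin{equation}\label{almost}
\norm{U(t)}_{\dot H^s}\leq C_s\,m(t)(1+t)^{-\frac s2-\frac d4}.
\end{equation}
The case $s=0$ reads
\[
I'(t)\leq CA^2(1+t)^{-d/2}\big(1+I(t)\big).
\]
Since $d\geq3$, the function $(1+t)^{-d/2}$ is integrable on $\R^+$. Gr\"onwall's lemma gives $1+I(t)\leq e^{CA^2}$ for all $t$. Thus $m(t)\leq Ae^{CA^2}$, and \eqref{almost} is \eqref{decay}.
\end{proof}

\begin{remark}[Optimality]
The proof also shows that the rate is attained by nonlinear solutions. Take $E_0=B_0=0$ and
\[
\widehat u_0(\xi)=\eta\,\mathbf 1_{\{|\xi|\leq1\}}\big(e_1-|\xi|^{-2}\xi_1\xi\big),
\]
where $e_1$ is the first basis vector and $\eta>0$ is small. Then $A\lesssim\eta$, and $I(\infty)\lesssim\eta^2$ by \eqref{decay}. So $|\widehat R|\lesssim\eta^2$ by \eqref{remainder}. On the set where $|\xi|\leq(1+t)^{-1/2}$ and $|\xi_1|\leq|\xi|/2$, it follows that $|\widehat u(t,\xi)|\geq\frac12e^{-\nu}\eta-C\eta^2\gtrsim\eta$. Integrating over this set gives $\norm{u(t)}_{\dot H^s}\gtrsim\eta(1+t)^{-s/2-d/4}$.
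\end{remark}

\end{document}
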